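\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,amscd}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Log}{Log}

\title{Jimbo's boundary condition without genericity:\\
boundary values of all solutions of the isomonodromy equation}
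\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Xie and Xu identified Jimbo's parameters of a generic Painlev\'e VI transcendent with the boundary value of a $3\times3$ solution of the Jimbo--Miwa--Mori--Sato equation. We give a parameterization by boundary values that holds in every rank and has no exceptions. The solutions are in bijection with triples consisting of a boundary value, an integer vector and a filtration, subject to finitely many explicit inequalities. Every solution is a quotient of convergent series near the caterpillar point. In rank three this covers every Painlev\'e VI transcendent, and we extend the explicit formula of Wang, Xie and Xu to the line ${\rm Re}\,\sigma=1$.
\end{abstract}

\section{Introduction}

This paper concerns the isomonodromy equation for an $n\times n$ matrix function $\Phi(u)$ of $u=(u_1,\dots,u_n)$,
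\begin{equation}\label{iso}
\frac{\partial\Phi}{\partial u_k}=[B_k,\Phi],\qquad
B_k=B_k(\Phi):=\ad_U^{-1}\ad_{E_k}\Phi,\qquad k=1,\dots,n.
\end{equation}
Here $U=\diag(u_1,\dots,u_n)$, $E_k$ is the $k$-th diagonal matrix unit, and $B_k$ has zero diagonal. The equation goes back to Jimbo, Miwa, M\^ori and Sato \cite{JMMS}. It is the compatibility condition of
\begin{equation}\label{lin}
\frac{\partial F}{\partial z}=\Big(U+\frac{\Phi}{z}\Big)F,\qquad
\frac{\partial F}{\partial u_k}=(zE_k+B_k)F .
\end{equation}
Its local solutions extend meromorphically to the universal cover of $\{u\in\CC^n: u_i\ne u_j\}$ \cite{Miwa,Malgrange}. We base this cover at the chamber $\cC=\{u\in\mathbb R^n:u_1<\dots<u_n\}$, and a \emph{solution} means a meromorphic solution on the cover. For $n=3$, Harnad duality \cite{Harnad} turns \eqref{iso} into Painlev\'e VI.

For a matrix $A$, let $A^{[k]}$ be its upper left $k\times k$ submatrix and $\delta A$ its diagonal part. Let $\delta_kA$ be the matrix obtained by keeping $A^{[k]}$ and $\delta A$ and replacing the other entries by zero. We call a matrix \emph{narrow} if any two of its eigenvalues satisfy $|{\rm Re}(\lambda-\lambda')|<1$. Put
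\[
t_k=u_k-u_{k-1}\quad(2\le k\le n),\qquad x_k=t_{k-1}/t_k\quad(3\le k\le n).
\]
The limit $x_3,\dots,x_n\to0$ is the \emph{caterpillar point}. The behaviour there was found by Xu \cite{Xu} for skew-Hermitian solutions and by Tang and Xu for generic complex ones.

\begin{theorem}[\cite{TX}]\label{thm:TX}
Let $\Phi_0$ be a constant matrix such that $\Phi_0^{[1]},\dots,\Phi_0^{[n-1]}$ are narrow. There is a unique solution $\Phi(u;\Phi_0)=\Phi_n$ for which there exist $n\times n$ matrix functions $\Phi_k(u_1,\dots,u_k)$ with $\Phi_2=t_2^{-\ad\delta\Phi_0}\Phi_0$ and
\begin{equation}\label{limits}
\lim_{u_k\to\infty}\delta_{k-1}\Phi_k=\delta_{k-1}\Phi_{k-1},\qquad
\lim_{u_k\to\infty}x_k^{-\ad\delta_{k-1}\Phi_{k-1}}\Phi_k=\Phi_{k-1},\qquad 3\le k\le n.
\end{equation}
Almost every solution is of this form.
\end{theorem}

These are the \emph{shrinking solutions}, and $\Phi_0$ is the \emph{boundary value}. Now consider the Painlev\'e VI equation
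\begin{equation}\label{PVI}
\begin{aligned}
y''={}&\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-x}\Big)y'^2-\Big(\frac1x+\frac1{x-1}+\frac1{y-x}\Big)y'\\
&+\frac{y(y-1)(y-x)}{2x^2(x-1)^2}\Big((\theta_\infty-1)^2-\theta_1^2\frac{x}{y^2}+\theta_3^2\frac{x-1}{(y-1)^2}+(1-\theta_2^2)\frac{x(x-1)}{(y-x)^2}\Big).
\end{aligned}
\end{equation}
Jimbo \cite{Jimbo} parameterized its generic solutions by an exponent $\sigma$ with $0\le{\rm Re}\,\sigma<1$ and by the coefficient $J$ of $x^{1-\sigma}$ at $x=0$. The main theorem of Wang, Xie and Xu compares the two parameterizations.

\begin{theorem}[{\cite[Theorem 1.4]{WXX}}]\label{thm:WXX}
Let $y$ be a generic transcendent with $\sigma,J\ne0$ and $0\le{\rm Re}\,\sigma<1$. Up to diagonal conjugation, the corresponding solution of \eqref{iso} has boundary value
\begin{equation}\label{PhiVI}
\Phi^{\rm VI}(\sigma,J;\theta_1,\theta_2,\theta_3,\theta_\infty)=
\begin{pmatrix}a&b_++b_-\\ c_++c_-&-\theta_3\end{pmatrix},\qquad
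a=\begin{pmatrix}-\theta_1&\frac{\theta_1-\theta_2-\sigma}{2}\\ \frac{\theta_2-\theta_1-\sigma}{2}&-\theta_2\end{pmatrix},
\end{equation}
where
\begin{align*}
b_-&=\frac{\sigma-\theta_3-\theta_\infty}{2}\begin{pmatrix}1\\1\end{pmatrix},&
b_+&=-\frac{(\theta_1+\theta_2-\sigma)(\theta_3+\theta_\infty+\sigma)}{8\sigma^2J}
\begin{pmatrix}\theta_1-\theta_2-\sigma\\ \theta_1-\theta_2+\sigma\end{pmatrix},\\
c_+&=\frac{J(\theta_3-\theta_\infty+\sigma)}{2}\,(1,-1),&
c_-&=-\frac{(\theta_1+\theta_2+\sigma)(\theta_3-\theta_\infty-\sigma)}{8\sigma^2}\,
(\theta_2-\theta_1-\sigma,\ \theta_1-\theta_2-\sigma).
\end{align*}
\end{theorem}

Both theorems leave out solutions. For $n=3$ they miss the real hypersurface ${\rm Re}\,\sigma=1$, as well as various solutions with resonant or reducible monodromy. The description of the non-generic solutions of \eqref{iso} is raised as a problem in \cite[Section 1.4]{TX}; see also \cite[Remark 1.3]{WXX}. The later analogues of Theorem \ref{thm:TX}, for two irregular poles \cite{WX} and for $q$-difference systems \cite{LTX}, are again about generic solutions.

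More is known for Painlev\'e VI itself. Many non-generic behaviours have been found case by case, and \cite{GuzzettiReview} is a survey. Vyugin \cite{Vyugin} states, with a sketch of proof, expansions for all solutions of $2\times2$ Schlesinger systems when two poles merge. We know of no description of all solutions of \eqref{iso} at the caterpillar point for general $n$. The purpose of this paper is to give one.

\subsection{Boundary values without genericity}

\subsubsection{The classification of all solutions}

We need a form of Theorem \ref{thm:TX} that includes a matrix conjugating $\Phi_0$ to the solution and converges jointly in all variables. We regard $\GL_k$ as the upper left subgroup of $\GL_n$ and write $1$ for identity matrices. Set
\[
\cC_\varepsilon=\{u\in\cC:x_3,\dots,x_n<\varepsilon\},\qquad
\xi_k=x_k\cdot x_k^{-\ad\Phi_0^{[k-1]}}\in{\rm End}(\mathfrak{gl}_{k-1}).
\]
If $\Phi_0^{[k-1]}$ is narrow, then $\xi_k\to0$ as $x_k\to0$.

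\begin{prop}\label{prop:frame}
Let $\Phi_0$ be as in Theorem \ref{thm:TX} and $\Psi=\Phi(u;\Phi_0)$. There are $\GL_k$-valued functions $T_k(\xi_3,\dots,\xi_k)$, holomorphic near the origin and equal to $1$ for $\xi_k=0$, such that on some $\cC_\varepsilon$ the matrix
\begin{equation}\label{G}
G(u)=t_2^{-\delta\Phi_0}\cdot x_3^{\delta_2\Phi_0}T_3\cdots x_n^{\delta_{n-1}\Phi_0}T_n\cdot t_n^{\Phi_0}
\end{equation}
satisfies $\Psi=G\Phi_0G^{-1}$ and $\partial G/\partial u_k=B_k(\Psi)G$.
\end{prop}

Let $\mathbb S=\{\lambda\in\CC:0\le{\rm Re}\,\lambda<1\}$. We call $\Phi_0$ \emph{reduced} if the eigenvalues of all of $\Phi_0^{[1]},\dots,\Phi_0^{[n]}$ lie in $\mathbb S$. A \emph{filtration} $V^\bullet$ is a decreasing sequence of subspaces $V^j\subset\CC^n$, $j\in\mathbb Z$, with $V^j=\CC^n$ for $j\ll0$ and $V^j=0$ for $j\gg0$. For $I\subset\{1,\dots,n\}$ let $\CC^I$ be the coordinate subspace spanned by the $e_i$, $i\in I$, and put
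\[
\deg_IV^\bullet=\sum_j j\,\dim\frac{V^j\cap\CC^I}{V^{j+1}\cap\CC^I}.
\]

\begin{definition}
Let $\Phi_0$ be reduced, $m=\diag(m_1,\dots,m_n)$ an integer matrix, and $V^\bullet$ a $\Phi_0$-invariant filtration. The triple $(\Phi_0,m,V^\bullet)$ is a \emph{boundary datum} if
\begin{equation}\label{stab}
\deg_IV^\bullet\le\sum_{i\in I}m_i\quad\text{whenever }\Phi_0\,\CC^I\subset\CC^I,
\quad\text{with equality for }I=\{1,\dots,n\}.
\end{equation}
\end{definition}

Let $\Phi_0$ be reduced and $\Psi=\Phi(u;\Phi_0)$. The system $\partial_zF=(U+\Psi/z)F$ has a unique solution $Hz^{\Phi_0}$ with $H$ entire in $z$ and $H|_{z=0}=G$. It also has a unique formal solution $\hat Fz^{\delta\Phi_0}e^{Uz}$ with $\hat F=1+O(z^{-1})$. Given $V^\bullet$, choose a diagonalizable matrix $\Lambda$ with integer eigenvalues such that $V^j=\bigoplus_{i\ge j}\ker(\Lambda-i)$. We look for a matrix $R(z,u)$, meromorphic in $u$, such that $R$ and $R^{-1}$ are Laurent polynomials in $z$ and
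\begin{equation}\label{R}
RHz^{-\Lambda}\ \text{ is holomorphic and invertible at }z=0,\qquad
R\hat Fz^{-m}=1+\widetilde F_1z^{-1}+\cdots .
\end{equation}
These conditions do not depend on the choice of $\Lambda$. Solving them amounts to a finite linear system for the coefficients of $R^{-1}$. Our main result is proved in Section \ref{sec:main}.

\begin{theorem}\label{thm:main}
Let $n\ge2$.
\begin{itemize}
\item[(a)] For $\Phi_0$ reduced and $V^\bullet$ invariant under $\Phi_0$, problem \eqref{R} is solvable if and only if \eqref{stab} holds. The matrix $R$ is then unique, and its coefficients are rational functions of $u$ and of the entries of $G(u)$.
\item[(b)] For every boundary datum,
\begin{equation}\label{Phi}
\Phi(u;\Phi_0,m,V^\bullet):=\delta\Phi_0+m+[\widetilde F_1,U]
\end{equation}
is a solution of \eqref{iso}. Its Stokes matrices, in the convention \eqref{stokes}, are those of $\Phi(u;\Phi_0)$.
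\item[(c)] Every solution of \eqref{iso} equals $\Phi(u;\Phi_0,m,V^\bullet)$ for exactly one boundary datum.
\end{itemize}
\end{theorem}

The entries of $\xi_k$ are finite sums of terms $x_k^\alpha(\log x_k)^p$ with ${\rm Re}\,\alpha>0$. So by \eqref{G} and Theorem \ref{thm:main}, each entry of \emph{every} solution is a quotient of two series in complex powers and logarithms, and both series converge on some $\cC_\varepsilon$. We do not list the leading terms of these series for each datum.

\begin{example}
For $m=\Lambda=0$ we get $R=1$ and the shrinking solution $\Phi(u;\Phi_0)$. If $\Phi_0$ preserves no nonzero proper coordinate subspace, then \eqref{stab} is the single equation $\tr\Lambda=\tr m$. At the other extreme, $\Phi_0=0$ gives $G=1$. Hence all solutions with identity Stokes matrices are rational, and they are in bijection with the pairs $(m,V^\bullet)$ that satisfy \eqref{stab} for all $I$. Examples of such solutions appear in \cite{TX}.
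\end{example}

\subsubsection{The case of Painlev\'e VI}

Section \ref{sec:duality} recalls how a solution of \eqref{PVI} gives a solution of \eqref{iso}, with $x=(u_2-u_1)/(u_3-u_1)$. It also defines $\sigma$ for every transcendent, up to sign and modulo $2$, through the monodromy.

\begin{cor}\label{cor:PVI}
Let $y$ be any solution of \eqref{PVI}, with arbitrary complex parameters. Let $(\Phi_0,m,V^\bullet)$ be the boundary datum of a corresponding solution of \eqref{iso}. Then $y$ is a rational function of $u$ and of the entries of $G(u)$. If $\rho$ is the difference of the eigenvalues of $\Phi_0^{[2]}$, with $0\le{\rm Re}\,\rho<1$, then
\[
\sigma=\rho\quad\text{if $m_1+m_2$ is even},\qquad \sigma=1-\rho\quad\text{if $m_1+m_2$ is odd}.
\]
The rationality statement also holds for every solution of a Schlesinger system with $n$ finite poles whose residues have rank at most one. This includes the systems underlying the Garnier equations.
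\end{cor}

Thus Jimbo's inequality holds for every transcendent when it is imposed on $\rho$. The line ${\rm Re}\,\sigma=1$ is the case where ${\rm Re}\,\rho=0$ and $m_1+m_2$ is odd. The next theorem carries the explicit formula of Theorem \ref{thm:WXX} to this line. Put
\[
\lambda_1=\tfrac12(\theta_\infty-\theta_1-\theta_2-\theta_3),\qquad
\lambda_2=\tfrac12(-\theta_\infty-\theta_1-\theta_2-\theta_3).
\]
To have one formula for all $\theta_i$, we fix $m=E_1$ and do not require $\Phi_0$ to be reduced. When $\Lambda$ is a projector, $H$ can be replaced by $G$ in \eqref{R}, so that \eqref{R} makes sense for any shrinking solution.

\begin{theorem}\label{thm:wall}
Let $0<{\rm Re}\,\sigma\le1$, $\rho=1-\sigma\ne0$ and $J\ne0$. Suppose that
\[
J'=\frac1J\cdot\frac{(\theta_1+\sigma)^2-\theta_2^2}{(\theta_\infty+\sigma-2)^2-\theta_3^2}
\]
has nonzero numerator and denominator, and that each of $\{0,\lambda_1,\lambda_2\}$ and $\{0,\lambda_1-1,\lambda_2\}$ has three distinct elements. Take
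\[
\Phi_0=\Phi^{\rm VI}(\rho,J';\theta_1+1,\theta_2,\theta_3,\theta_\infty-1),\qquad m=E_1,
\]
and let $\Lambda$ be the spectral projector of $\Phi_0$ for the eigenvalue $\lambda_1-1$. Then \eqref{R} is solvable, and \eqref{Phi} corresponds to a solution $y$ of \eqref{PVI}. As $x\to0^+$ we have $y\sim Jx^{1-\sigma}$ if ${\rm Re}\,\sigma<1$, while for ${\rm Re}\,\sigma=1$
\begin{equation}\label{wall}
\frac1{y}=1+\frac{1}{Jx^{\rho}}\prod_{\pm}\Big(1-\frac{(\rho\pm\theta_3)^2-(\theta_\infty-1)^2}{4\rho^2}\,Jx^\rho\Big)+O(x).
\end{equation}
\end{theorem}

The behaviour \eqref{wall} was found by Guzzetti \cite{Guzzetti}, using a symmetry of \eqref{PVI}. What Theorem \ref{thm:wall} adds is the boundary value that produces it.

\subsubsection{The method}

The proof of Theorem \ref{thm:main} follows the diagram
\[
\begin{CD}
\{\text{boundary data }(\Phi_0,m,V^\bullet)\} @>\text{Theorem \ref{thm:main}}>\sim> \{\text{all solutions of \eqref{iso}}\}\\
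@VVV @VVV\\
\{\text{reduced boundary values }\Phi_0\} @>\text{Theorem \ref{thm:bij}}>\sim> \{\text{all pairs of Stokes matrices}\}.
\end{CD}
\]
The lower arrow is closest to the work of Tang and Xu. Convergent iterated series for shrinking solutions and the factorization \eqref{factor} of their monodromy are in \cite{Xu,TX}. Criteria on the monodromy for a solution to be shrinking are in \cite{TX,WX}. Here we let the diagonal of $\Phi$ change by integers, and this makes it possible to take all logarithms in one strip. Since we need the lower arrow with no exceptions, we prove it directly. The gluing argument used for this is in the spirit of \cite{Jimbo,GL}.

The matrices $R$ are the Schlesinger transformations of Jimbo and Miwa \cite{JM}, and $V^\bullet$ is Levelt's filtration \cite{Levelt}. A study of B\"acklund transformations of \eqref{iso} is proposed in \cite{TX}. The fibres of the vertical arrows are determined by Proposition \ref{prop:trivial}, which says exactly when $R$ exists. The relation between invariant subbundles and splitting types is familiar from the work of Bolibruch \cite{AB}. The stability of bundles along isomonodromic deformations is studied in \cite{Heu,BHH}.

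\medskip
Section \ref{sec:prelim} collects the standard facts that we use. Section \ref{sec:reduced} proves Proposition \ref{prop:frame} and establishes the lower arrow. Section \ref{sec:last} proves Theorem \ref{thm:main} and then treats Painlev\'e VI.

\section{Stokes matrices and Harnad duality}\label{sec:prelim}

\subsection{Canonical solutions and Stokes matrices}

Consider near $z=\infty$ a system $dF/dz=(U+A/z+O(z^{-2}))F$ of one of two kinds:
\begin{itemize}
\item $u\in\cC$, in which case we put $D=\delta A$;
\item $U=E_n$ and $A^{[n-1]}$ is narrow, in which case we put $D=\delta_{n-1}A$.
\end{itemize}
Blocks refer to the eigenspaces of $U$. A subbundle is \emph{horizontal} if the system preserves it.

\begin{theorem}[see \cite{Balser,Sibuya}]\label{thm:std}
\leavevmode
\begin{itemize}
\item[(a)] There is a unique formal solution $\hat Fz^De^{Uz}$ with $\hat F=1+F_1z^{-1}+\cdots$, and $A=D+[F_1,U]$. There are unique fundamental solutions $F_\pm$ with $F_\pm e^{-Uz}z^{-D}=1+O(z^{-1})$ for $0\le\pm\arg z\le\pi$. These products have the asymptotic expansion $\hat F$ in slightly larger sectors.
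\item[(b)] Define the Stokes matrices by
\begin{equation}\label{stokes}
F_+(z)=F_-(z)S_+\quad(\arg z=0),\qquad F_+(z)=F_-(ze^{-2\pi\ii})S_-\quad(\arg z=\pi).
\end{equation}
Then $S_+$ is block upper triangular with diagonal blocks $1$, and $S_-$ is block lower triangular with block diagonal part $e^{2\pi\ii D}$. Given $U$ and $D$, every such pair occurs for some system near $\infty$.
\item[(c)] Let $\cW$ be a horizontal subbundle, holomorphic at $\infty$, with fibre $W$ there. Then $W$ is invariant under $U$, $D$ and $S_\pm$, and the solutions lying in $\cW$ form the space $F_+W=F_-W$.
\end{itemize}
\end{theorem}

Part (c) is the compatibility of (a) with subsystems. As the blocks of $D$ are narrow, the formal completion of $\cW$ is $\hat F\cdot W[[z^{-1}]]$, and the canonical solutions of $\cW$ are the restrictions of $F_\pm$ to $W$.

The \emph{monodromy matrix} $M=S_-S_+^{-1}$ satisfies $F_-(ze^{2\pi\ii})=F_-(z)M$. It determines $S_\pm$ by Gauss decomposition. For $u\in\cC$, pairs of Stokes matrices thus correspond bijectively to the points of
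\[
\Omega_n=\{M\in\GL_n:\det M^{[k]}\ne0,\ k=1,\dots,n\}.
\]
For the \emph{model system} $dY/dz=(E_n+A/z)Y$ we denote the monodromy matrix by $\nu(A)$. By (b),
\begin{equation}\label{nublock}
\nu(A)^{[n-1]}=e^{2\pi\ii A^{[n-1]}}.
\end{equation}

\subsection{Isomonodromic deformation}

Write $\partial_k=\partial/\partial u_k$. For a solution $\Phi$ of \eqref{iso}, the canonical solutions $F_\pm$ satisfy all the equations \eqref{lin}. The matrices $\delta\Phi$ and $M$ are the same at all points of $\cC$ where $\Phi$ is holomorphic \cite{JMU,Malgrange}. Note that $B_k=[F_1,E_k]$.

For a narrow matrix $A$ and a matrix $\eta$ of the same size, define
\[
h_A(z;\eta)=\sum_{j\ge0}h_jz^j,\qquad h_0=1,\qquad (j-\ad A)h_j=\eta h_{j-1}.
\]
Then $h_Az^A$ solves $dF/dz=(\eta+A/z)F$. The coefficients $h_j^*$ of $h_A^{-1}$ satisfy $(j-\ad A)h^*_j=-h^*_{j-1}\eta$. Since $\|(j-\ad A)^{-1}\|\le c/j$ for a constant $c$, both series are entire in $(z,\eta)$, and
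\begin{equation}\label{hbound}
\|h_A(z;\eta)^{\pm1}-1\|\le e^{c\|\eta\||z|}-1 .
\end{equation}

Suppose that $\Psi=GAG^{-1}$ is a solution, with $A$ constant and narrow and $\partial_kG=B_kG$. Put $H=G\,h_A(z;G^{-1}UG)$. Then $Hz^A$ satisfies all the equations \eqref{lin}. Indeed, $\big((\partial_k-zE_k-B_k)H\big)z^A$ solves the $z$-equation and its first factor vanishes at $z=0$, so it is zero by the recursion. Hence there is a constant matrix $C$ with
\begin{equation}\label{conn}
F_-=Hz^AC,\qquad M=C^{-1}e^{2\pi\ii A}C .
\end{equation}

\subsection{Harnad duality and Painlev\'e VI}\label{sec:duality}

Let $A_1,\dots,A_n$ be $r\times r$ matrices of rank at most one that solve the Schlesinger system
\[
\partial_kA_i=\frac{[A_k,A_i]}{u_k-u_i}\quad(k\ne i),\qquad \sum_iA_i={\rm const}.
\]
Then there are an $r\times n$ matrix $P$ and an $n\times r$ matrix $Q$ such that $\Phi=QP$ solves \eqref{iso} and
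\begin{equation}\label{PQ}
A_i=-PE_iQ,\qquad \partial_kQ=B_kQ,\qquad \partial_kP=-PB_k
\end{equation}
\cite{JMMS,Harnad}. To see this, choose $P,Q$ at one point, let $\Phi$ be the solution with initial value $QP$, and extend $P,Q$ by the linear equations in \eqref{PQ}. Then $\Phi=QP$ persists and $PQ$ is constant. The identity $[B_k,E_i]=(E_k\Phi E_i-E_i\Phi E_k)/(u_k-u_i)$ shows that the matrices $-PE_iQ$ solve the Schlesinger system.

In \eqref{PVI} we may assume $\theta_\infty\ne0$, because $\theta_\infty=0$ and $\theta_\infty=2$ give the same equation. Take $n=3$, $r=2$ and $u=(0,x,1)$. Consider the Schlesinger solutions for which $A_i$ has eigenvalues $0,\theta_i$ and $\sum A_i=-\diag(\lambda_1,\lambda_2)$. By \cite{JM}, the zero $w=y$ of the $(1,2)$ entry of $\sum A_i/(w-u_i)$ solves \eqref{PVI}, provided it is defined and not identically $0,1,x,\infty$. Every solution of \eqref{PVI} arises in this way. With $\alpha_i=P_{1i}Q_{i2}$ we have $\alpha_1+\alpha_2+\alpha_3=0$, and so
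\begin{equation}\label{y}
y=\frac{x(\alpha_2+\alpha_3)}{x\alpha_2+\alpha_3}.
\end{equation}
We say that $\Phi=QP$ \emph{corresponds} to $y$. It has diagonal $-\diag(\theta_1,\theta_2,\theta_3)$ and eigenvalues $0,\lambda_1,\lambda_2$. If these eigenvalues are distinct, every solution with this diagonal and spectrum has the form $QP$. In that case the first row of $P$ is a left $\lambda_1$-eigenvector of $\Phi$, and the second column of $Q$ is a right $\lambda_2$-eigenvector.

We have $\det M^{[2]}=e^{-2\pi\ii(\theta_1+\theta_2)}$. We define $\sigma$ by writing the eigenvalues of $M^{[2]}$ as
\begin{equation}\label{sigma}
e^{\pi\ii(-\theta_1-\theta_2\pm\sigma)}.
\end{equation}
For generic transcendents this is Jimbo's exponent, by Theorem \ref{thm:WXX} and \eqref{factor} below.

\section{Reduced boundary values and their Stokes matrices}\label{sec:reduced}

\subsection{The proof of Proposition \ref{prop:frame}}\label{sec:glue}

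Let $\Phi_0$ be as in Theorem \ref{thm:TX}. Write
\[
\Phi_0'=\Phi_0^{[n-1]},\qquad D=\delta_{n-1}\Phi_0=\Phi_0'\oplus d .
\]
Let $Y_\pm(\zeta)=\widetilde Y_\pm(\zeta)\zeta^De^{\zeta E_n}$ be the canonical solutions of the model system with residue $\Phi_0$, where $\widetilde Y_\pm=1+Y_1\zeta^{-1}+\cdots$. For $\eta\in\mathfrak{gl}_{n-1}$ put
\[
h=h_{\Phi_0'}(\zeta;\eta)\in\GL_{n-1}\subset\GL_n,\qquad W_\pm=\widetilde Y_\pm h\widetilde Y_\pm^{-1}.
\]

\begin{lemma}\label{lem:RH}
For $\eta$ near $0$ there is a $\GL_n$-valued function $Z(\zeta;\eta)$, entire in $\zeta$ and holomorphic in $\eta$, such that $Z(\zeta;0)=1$ and
\[
ZW_\pm^{-1}=1+X_1(\eta)\zeta^{-1}+O(\zeta^{-2}),\qquad\zeta\to\infty .
\]
The estimate is uniform in $\eta$ and holds in sectors slightly larger than $0\le\pm\arg\zeta\le\pi$.
\end{lemma}

\begin{proof}
We look for the function $X$ that equals $Z$ for $|\zeta|<1$ and equals $ZW_\pm^{-1}$ for $|\zeta|>1$, $\pm{\rm Im}\,\zeta>0$. It should tend to $1$ at infinity. Its jumps should be $W_\pm$ on the two halves of the unit circle and $W_-W_+^{-1}$ on the real rays $|\zeta|>1$.

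By \eqref{hbound}, the jumps on the circle are $1+O(\|\eta\|)$. By Theorem \ref{thm:std}(b), on the rays and in thin sectors around them we have $\widetilde Y_+=\widetilde Y_-\Sigma$ with $\Sigma=1+O(e^{-|\zeta|/2})$. There
\[
W_-W_+^{-1}=\widetilde Y_-\,h\Sigma h^{-1}\Sigma^{-1}\,\widetilde Y_-^{-1},\qquad
h\Sigma h^{-1}-\Sigma=(h-1)(\Sigma-1)h^{-1}+(\Sigma-1)(h^{-1}-1).
\]
For $c\|\eta\|\le1/16$, the bound \eqref{hbound} gives $W_-W_+^{-1}=1+O(\|\eta\|e^{-|\zeta|/4})$.

So the jump matrix minus $1$ is holomorphic in $\eta$ and is $O(\|\eta\|)$ in $L^1\cap L^2\cap L^\infty$. For small $\eta$, the associated singular integral equation is solved by its Neumann series; this is the standard small norm theorem \cite{FIKN}. The solution $X$ is holomorphic in $\eta$ and equals $1$ for $\eta=0$. Its expansion at infinity holds up to and across the rays, because the jumps there are analytic and exponentially small.

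The resulting function $Z$ has no jumps, hence is entire. Finally $\det Z/\det h$ is entire and tends to $1$, so $\det Z=\det h\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:frame}]
We construct $G$ and $\Psi=G\Phi_0G^{-1}$ by induction on $n$, starting with $G=1$ for $n=1$. We identify $\Psi$ with $\Phi(u;\Phi_0)$ at the end. Primes denote the objects attached to $\Phi_0'$. As $\Phi_0'$ is narrow, these include $H'$ and $C'$ from \eqref{conn}.

\emph{Step 1: the construction.} Put $t=t_n$ and
\begin{equation}\label{recursion}
\eta_n=t^{-1}\,t^{\ad\Phi_0'}\big(G'^{-1}(U'-u_{n-1})G'\big),\quad
T_n=Z(0;\eta_n),\quad g=G't^{-D},\quad G=g\,T_n\,t^{\Phi_0}.
\end{equation}
Then $\eta_2=0$. Substituting \eqref{recursion} at level $k$ into the definition of $\eta_{k+1}$ gives
\[
\eta_{k+1}=\xi_{k+1}\Big(T_k^{-1}\big((\eta_k-1)\oplus0\big)T_k\Big).
\]
Hence $\eta_k$ and $T_k$ are holomorphic functions of $\xi_3,\dots,\xi_k$ near the origin, with $\eta_k=0$ and $T_k=1$ for $\xi_k=0$. In particular they are defined on some $\cC_\varepsilon$. Iterating \eqref{recursion} gives \eqref{G}.

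\emph{Step 2: the linear system.} Define
\[
F_-=e^{u_{n-1}z}g\,Z(tz;\eta_n)\,Y_-(tz)\,C',\qquad
F_+=e^{u_{n-1}z}g\,Z(tz;\eta_n)\,Y_+(tz)\,C'S_+' .
\]
By the uniqueness of $H'$ we have $H'=e^{u_{n-1}z}G't^{-\Phi_0'}h_{\Phi_0'}(tz;\eta_n)\,t^{\Phi_0'}$. Therefore
\[
F_\pm=g\,\big(ZW_\pm^{-1}\widetilde Y_\pm\big)(tz)\,g^{-1}\cdot\big(F_\pm'\oplus z^de^{u_nz}\big).
\]
By Lemma \ref{lem:RH}, in the two half-planes $F_\pm=(1+F_1z^{-1}+O(z^{-2}))z^{\delta\Phi_0}e^{Uz}$, where
\begin{equation}\label{F1}
F_1=(F_1'\oplus0)+t^{-1}g\,\big(X_1(\eta_n)+Y_1\big)\,g^{-1}.
\end{equation}
These asymptotics may be differentiated in $z$ and $u$, by Cauchy's inequalities in $\zeta$ and $\eta$.

The logarithmic derivatives of $F_+$ and $F_-$ agree and are single valued in $z$. The function $\partial_zF_\pm\cdot F_\pm^{-1}$ has only a simple pole at $0$, with residue $\Psi=G\Phi_0G^{-1}$, and it tends to $U$ at infinity. So it equals $U+\Psi/z$. Moreover $\Psi=\delta\Phi_0+[F_1,U]$, and $F_\pm$ are the canonical solutions.

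The function $\partial_kF_\pm\cdot F_\pm^{-1}$ is entire, and its value at $z=0$ is $\partial_kG\cdot G^{-1}$. At infinity it is $zE_k+[F_1,E_k]+O(z^{-1})$, so it equals $zE_k+B_k(\Psi)$. Thus $\partial_kG=B_k(\Psi)G$, and $\Psi$ solves \eqref{iso}.

\emph{Step 3: the limits.} Let $G_k$ be the matrix \eqref{recursion} for $\Phi_0^{[k]}$, and put $\Phi_k=\Ad(G_kt_k^{-\delta_k\Phi_0})\Phi_0$. Then $\Phi_n=\Psi$, $\Phi_2=t_2^{-\ad\delta\Phi_0}\Phi_0$, $\delta\Phi_k=\delta\Phi_0$ and $\delta_k\Phi_k=\Ad(G_k)\delta_k\Phi_0$. By \eqref{F1},
\begin{equation}\label{blocklimit}
\Psi^{[n-1]}-\Psi'=O\big(t^{-1}\|t^{-\ad\Phi_0'}\|\big)\to0\qquad(t\to\infty).
\end{equation}
The same statement at level $k$ is the first limit in \eqref{limits}. The second limit follows from $T_k\to1$ and
\[
x_k^{-\ad\delta_{k-1}\Phi_{k-1}}\Phi_k=\Ad\big(G_{k-1}t_{k-1}^{-\delta_{k-1}\Phi_0}T_k\big)\Phi_0 .
\]
The formulas \eqref{recursion} and \eqref{F1} continue analytically to complex $u$ as long as $\eta_n$ stays small. So the limits hold whenever $t_k\to\infty$ with bounded argument. By the uniqueness in Theorem \ref{thm:TX}, $\Psi=\Phi(u;\Phi_0)$.
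\end{proof}

Let $M(\Phi_0)$ be the monodromy matrix of $\Phi(u;\Phi_0)$. The definition of $F_-$ in Step 2, together with \eqref{nublock} and \eqref{conn}, gives
\begin{equation}\label{factor}
M(\Phi_0)=C'^{-1}\nu(\Phi_0)C',\qquad
M(\Phi_0)^{[n-1]}=C'^{-1}e^{2\pi\ii\Phi_0'}C'=M(\Phi_0').
\end{equation}
Here $C'$ depends only on $\Phi_0'$.

\subsection{The inverse monodromy problem for the model system}

For an invertible matrix $\nu$, let $\Log\nu$ be the unique matrix $L$ with spectrum in $\mathbb S$ and $e^{2\pi\ii L}=\nu$. It is a polynomial in $\nu$.

\begin{lemma}\label{lem:model}
The map $A\mapsto\nu(A)$ is a bijection from the set of matrices $A$ such that $A$ and $A^{[n-1]}$ have spectrum in $\mathbb S$ onto $\{\nu\in\GL_n:\det\nu^{[n-1]}\ne0\}$. For such $A$, if $\nu(A)$ preserves $\CC^I$, then so does $A$.
\end{lemma}

\begin{proof}
Given $\nu$, put
\[
L=\Log\nu,\qquad L'=\Log\nu^{[n-1]},\qquad D=L'\oplus(\tr L-\tr L').
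\]
The block Gauss decomposition $\nu=S_-S_+^{-1}$ has the shape required in Theorem \ref{thm:std}(b) for this $D$.

\emph{Injectivity.} Let $\nu(A)=\nu$. Since $A$ is narrow, $Y_-=h_A(z;E_n)z^AC$ for some $C$, and then $C^{-1}AC=L$. So $Y_-z^{-L}$ is entire and invertible. Also $\delta_{n-1}A=D$, by \eqref{nublock} and the trace. For two such matrices $A$, the ratio of the canonical solutions is therefore entire and tends to $1$. Hence the two matrices agree.

\emph{A bundle with monodromy $\nu$.} By Theorem \ref{thm:std}(b), there is a system near $\infty$ with data $E_n,D,S_\pm$. Let $Y_\pm$ be its canonical solutions. Use the single valued matrix $Y_-z^{-L}$ to glue it to the system $dY/dz=(L/z)Y$ on $\CC$. We obtain a bundle $\cE$ on $\mathbb P^1$ with a connection. Covariant differentiation along $z\partial_z$ is an operator $\nabla:\cE\to\cE(\infty)$, whose polar part on the fibre $\cE_\infty=\CC^n$ is $-E_n$.

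\emph{Every horizontal subbundle $\cW\subset\cE$ has degree zero.} By Theorem \ref{thm:std}(c), its fibre $W$ at $\infty$ is invariant under $E_n$, $D$ and $\nu$. The wedge product of a basis of its solutions behaves like $z^{\tr L|_W}$ at $0$, and like $z^{\tr D|_W}e^{z\tr E_n|_W}$ at $\infty$. Hence
\[
\deg\cW=\tr L|_W-\tr D|_W .
\]
As $W$ is $E_n$-invariant, either $W\subset\CC^{n-1}$ or $e_n\in W$. In the first case $\nu$ and $e^{2\pi\ii L'}$ agree on $W$, so $L|_W=D|_W$. In the second case $\nu$ and $e^{2\pi\ii L'}$ induce the same operator on $\CC^n/W$, which is a quotient of $\CC^{n-1}$. Then $L$ and $D$ agree on $\CC^n/W$, and $\tr L=\tr D$. In both cases $\deg\cW=0$. In particular $\deg\cE=0$.

\emph{The bundle $\cE$ is trivial.} Write $\cE=\bigoplus\mathcal O(k_i)$. Let $\cE_{\ge j}$ be the sum of the summands with $k_i\ge j$, and let $W_j$ be its fibre at $\infty$. If $\cE$ is not trivial, then $\cE_{\ge1}$ and $\cE_{\ge0}$ both have positive degree.

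The operator $\nabla$ induces an $\mathcal O$-linear map $\cE_{\ge1}\to(\cE/\cE_{\ge0})(\infty)$. This map is zero, because the summands of the target have degree at most $0$. Hence $E_nW_1\subset W_0$. Since $E_n$ has rank one, either $E_nW_1=0$ or $e_n\in W_0$. So $E_nW_j\subset W_j$ for $j=1$ or for $j=0$.

For this $j$, the $\mathcal O$-linear map $\cE_{\ge j}\to(\cE/\cE_{\ge j})(\infty)$ induced by $\nabla$ has no pole. It is thus a map $\cE_{\ge j}\to\cE/\cE_{\ge j}$, and every such map is zero. So $\cE_{\ge j}$ is horizontal and has positive degree, a contradiction.

\emph{Surjectivity.} Trivialize $\cE$ compatibly with $\cE_\infty=\CC^n$. The connection becomes a model system. Its residue $A$ is conjugate to $L$, and $\delta_{n-1}A=D$, $\nu(A)=\nu$.

\emph{The last assertion.} If $\nu$ preserves $\CC^I$, then so do $L$, $D$ and $S_\pm$. The solutions $Y_+\CC^I=Y_-\CC^I$ span a horizontal subbundle over $\CC^*$. It extends to $0$ as $(Y_-z^{-L})\CC^I$. It extends to $\infty$ because its fibres $\widetilde Y_\pm\CC^I$ tend to $\CC^I$. A subbundle of degree zero in a trivial bundle is constant. So the constant subbundle $\CC^I$ is horizontal, and $A\,\CC^I\subset\CC^I$.
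\end{proof}

\subsection{The correspondence with Stokes matrices}

\begin{theorem}\label{thm:bij}
The map $\Phi_0\mapsto M(\Phi_0)$ is a bijection from the set of reduced $n\times n$ matrices onto $\Omega_n$. A reduced matrix $\Phi_0$ preserves $\CC^I$ if and only if $M(\Phi_0)$ does. In that case $G$, $H$, $F_\pm$, $\hat F$ and $C$ also preserve $\CC^I$.
\end{theorem}

\begin{proof}
For $n=1$ we have $M(\Phi_0)=e^{2\pi\ii\Phi_0}$. Let $n\ge2$ and $M\in\Omega_n$. By induction there is a unique reduced $\Phi_0'$ with $M(\Phi_0')=M^{[n-1]}$, and it determines $C'$. By \eqref{factor}, a reduced $\Phi_0$ has $M(\Phi_0)=M$ if and only if
\[
\Phi_0^{[n-1]}=\Phi_0'\qquad\text{and}\qquad\nu(\Phi_0)=C'MC'^{-1}.
\]
The upper left block of $C'MC'^{-1}$ is $e^{2\pi\ii\Phi_0'}$. So Lemma \ref{lem:model} gives exactly one such $\Phi_0$.

Let $\mathfrak p$ be the algebra of matrices preserving $\CC^I$, and suppose $\Phi_0\in\mathfrak p$. By induction $G',C',S_+'\in\mathfrak p$, and hence $h\in\mathfrak p$ for $\eta=\eta_n$. By Theorem \ref{thm:std}(c), $Y_\pm\in\mathfrak p$. So the jumps in Lemma \ref{lem:RH} lie in $\mathfrak p$, and by the Neumann series so does $Z$. The formulas of Section \ref{sec:glue} now show that $G$, $F_\pm$ and $M(\Phi_0)$ lie in $\mathfrak p$. The same follows for $H$, $\hat F$ and $C$.

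Conversely, suppose $M(\Phi_0)\in\mathfrak p$. Then $C'\in\mathfrak p$ by induction, so $\nu(\Phi_0)\in\mathfrak p$. Lemma \ref{lem:model} gives $\Phi_0\in\mathfrak p$.
\end{proof}

\section{The classification of solutions and the case of Painlev\'e VI}\label{sec:last}

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\Psi=\Phi(u;\Phi_0)$. Let $K$ be the field generated over $\CC$ by $u_1,\dots,u_n$ and the entries of $G$, inside the field of meromorphic functions near $\cC_\varepsilon$. By Proposition \ref{prop:frame}, it is closed under the $\partial_k$. It contains the coefficients of $\hat F$, which are polynomials in the entries of $\Psi$ and the $(u_i-u_j)^{-1}$. For reduced $\Phi_0$ it also contains the coefficients of $H=G\,h_{\Phi_0}(z;G^{-1}UG)$.

Consider the commuting operators
\[
\nabla_0=z\partial_z-zU-\Psi,\qquad \nabla_k=\partial_k-zE_k-B_k(\Psi)\quad(1\le k\le n).
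\]
In the frame $\hat Fz^{-m}$ at $\infty$ they become
\begin{equation}\label{atinf}
z\partial_z-zU-\delta\Phi_0-m,\qquad \partial_k-zE_k .
\end{equation}
For reduced $\Phi_0$, in the frame $H$ at $0$ they become
\begin{equation}\label{atzero}
z\partial_z-\Phi_0,\qquad \partial_k .
\end{equation}

\subsubsection{Schlesinger transformations}

\begin{lemma}\label{lem:transf}
Let $\Psi$ be a shrinking solution and $R\in\GL_n(K[z,z^{-1}])$. Suppose that $R\hat Fz^{-m}=1+\widetilde F_1z^{-1}+\cdots$, and that $R^{-1}K[[z]]^n$ is stable under $\nabla_0,\dots,\nabla_n$. Then $\Phi=\delta\Phi_0+m+[\widetilde F_1,U]$ solves \eqref{iso}, and its canonical solutions are $RF_\pm$.
\end{lemma}

\begin{proof}
The coefficients of the operators $R\nabla_kR^{-1}$, $0\le k\le n$, are Laurent polynomials in $z$. They contain no negative powers, because these operators preserve $K[[z]]^n$. Their polynomial parts can be read off from \eqref{atinf}:
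\[
R\nabla_0R^{-1}=z\partial_z-zU-\Phi,\qquad R\nabla_kR^{-1}=\partial_k-zE_k-[\widetilde F_1,E_k].
\]
Here $[\widetilde F_1,E_k]=B_k(\Phi)$. These operators commute, which gives \eqref{iso}. The solutions $RF_\pm$ have the asymptotics of Theorem \ref{thm:std}(a).
\end{proof}

\subsubsection{The solvability of \eqref{R}}

Now let $\Phi_0$ be reduced, $V^\bullet$ a $\Phi_0$-invariant filtration, and $m$ any integer diagonal matrix. Define the lattices
\[
\cL_0=Hz^{-\Lambda}K[[z]]^n=H\cdot\prod_jz^{-j}(V^j\otimes K),\qquad
\cL_\infty=\hat Fz^{-m}K[[z^{-1}]]^n .
\]
By \eqref{atzero}, all the operators $\nabla_k$ preserve $\cL_0$. By \eqref{atinf}, they map $z^j\cL_\infty$ into $z^{j+1}\cL_\infty$.

The two lattices extend the free module $K[z,z^{-1}]^n$ to a vector bundle $\cE$ on the projective line over $K$. Its degree is $\tr\Lambda-\tr m$, and
\[
N_j:=H^0(\cE(j))=K[z,z^{-1}]^n\cap\cL_0\cap z^j\cL_\infty .
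\]
For a vector $s$ we write $\tilde s=z^m\hat F^{-1}s$.

The conditions \eqref{R} say that the columns of $R^{-1}$ form a global frame $s_1,\dots,s_n$ of $\cE$ with $\tilde s_i(\infty)=e_i$. The splitting type of $\cE$ does not change under field extension. So \eqref{R} is solvable if and only if $\cE$ is trivial, and then $R$ is unique and defined over $K$.

\begin{prop}\label{prop:trivial}
The bundle $\cE$ is trivial if and only if \eqref{stab} holds.
\end{prop}

\begin{proof}
Suppose that $\Phi_0$ preserves $\CC^I$. By Theorem \ref{thm:bij}, so do $H$ and $\hat F$. Therefore the subbundle $\cE_I\subset\cE$ with generic fibre $K(z)^I$ has degree
\[
\deg\cE_I=\deg_IV^\bullet-\sum_{i\in I}m_i .
\]
A trivial bundle has degree zero and has no subbundle of positive degree. So \eqref{stab} is necessary.

Conversely, suppose that $\deg\cE=0$ and that $\cE$ is not trivial. Then $N_{-1}\ne0$. We shall find a set $I$ that violates \eqref{stab}.

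Let $I$ be the set of indices $i$ such that, for some $f\in N_{-1}$, the coefficient of $z^{-1}$ in the component $\tilde f_i$ is nonzero. Multiplying a nonzero element of $N_{-1}$ by a suitable nonnegative power of $z$, we see that $I$ is not empty. For each $i\in I$ choose $f^{(i)}\in N_{-1}$ for which this coefficient is $-1$, and put $s^{(i)}=\nabla_if^{(i)}\in N_0$. By \eqref{atinf},
\begin{equation}\label{si}
\tilde s^{(i)}=\partial_i\tilde f^{(i)}-zE_i\tilde f^{(i)}=e_i+O(z^{-1}).
\end{equation}
Hence
\begin{equation}\label{N}
N:=\{s\in N_0:\tilde s(\infty)\in K^I\}=N_{-1}\oplus\bigoplus_{i\in I}Ks^{(i)} .
\end{equation}
By the definition of $I$ we also have $zN_{-1}\subset N$.

We claim that $\tilde s_j=0$ for all $s\in N$ and $j\notin I$. Fix $j\notin I$, and suppose that $\tilde s_j=O(z^{-p})$ for all $s\in N$. This is true for $p=1$. Since $zN_{-1}\subset N$, we get $\tilde f_j=O(z^{-p-1})$ for all $f\in N_{-1}$. For $i\in I$ we have $j\ne i$, so \eqref{si} gives
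\[
\tilde s^{(i)}_j=\partial_i\tilde f^{(i)}_j=O(z^{-p-1}).
\]
By \eqref{N}, the assumption then holds with $p+1$ in place of $p$. The claim follows by induction.

By the claim and \eqref{si}, the $K((z^{-1}))$-span of $N$ is $\hat F\cdot K((z^{-1}))^I$, and the $s^{(i)}$ form a basis of it. Let $\cW\subset\cE$ be the subbundle whose generic fibre is the $K(z)$-span of $N$. It has rank $|I|$. It is generically generated by global sections, so all its summands have nonnegative degree. It has a nonzero section vanishing at $\infty$, because $N_{-1}\subset N$. Therefore $\deg\cW>0$.

The space $\hat F\cdot K((z^{-1}))^I$ is stable under $\nabla_0$. Fix a point $u\in\cC_\varepsilon$ at which the finitely many coefficients of the $s^{(i)}$ are holomorphic. At this point the $s^{(i)}$ span a horizontal subbundle of the system $\partial_zF=(U+\Psi/z)F$ near $\infty$. Its formal completion is $\hat F\cdot\CC[[z^{-1}]]^I$, so its fibre at $\infty$ is $\CC^I$. By Theorem \ref{thm:std}(c), $M(\Phi_0)$ preserves $\CC^I$. By Theorem \ref{thm:bij}, so do $\Phi_0$ and $\hat F$. It follows that $\cW=\cE_I$. Thus $\deg\cE_I>0$, and \eqref{stab} fails.
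\end{proof}

\subsubsection{Existence and uniqueness of the boundary datum}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from Proposition \ref{prop:trivial} and the discussion before it. Part (b) follows from Lemma \ref{lem:transf}, because $R^{-1}K[[z]]^n=\cL_0$. We prove (c).

Let $\Phi$ be any solution, with canonical solutions $F^\Phi_\pm$ and formal series $\hat F^\Phi$. Its monodromy matrix lies in $\Omega_n$. By Theorem \ref{thm:bij}, there is a reduced $\Phi_0$ such that $\Psi=\Phi(u;\Phi_0)$ has the same Stokes matrices as $\Phi$. Comparing the diagonals of $S_-$ shows that $m=\delta\Phi-\delta\Phi_0$ is an integer matrix.

Work on a small ball in $\cC_\varepsilon$ on which $\Phi$ is holomorphic, and put
\begin{equation}\label{Rratio}
R=F^\Phi_+F_+^{-1}=F^\Phi_-F_-^{-1}.
\end{equation}
This matrix is single valued on $\CC^*$. At $\infty$ it has the expansion $\hat F^\Phi z^m\hat F^{-1}$, which gives the second condition in \eqref{R}. At $0$ the matrices $R^{\pm1}$ grow at most like a power of $1/|z|$, because both systems are Fuchsian there. Hence $R$ and $R^{-1}$ are Laurent polynomials.

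Consider the lattice $\cL=(RH)^{-1}\CC[[z]]^n\subset\CC((z))^n$. It does not depend on $u$, because the equations $\partial_k(RH)=(zE_k+B_k(\Phi))RH$ have coefficients holomorphic at $z=0$. It is stable under $z\partial_z-\Phi_0$, because $\CC[[z]]^n$ is stable under $z\partial_z-zU-\Phi$.

Choose $p$ with $z^p\CC[[z]]^n\subset\cL\subset z^{-p}\CC[[z]]^n$. The operator $z\partial_z-\Phi_0$ acts on the finite dimensional space
\[
z^{-p}\CC[[z]]^n/z^p\CC[[z]]^n=\bigoplus_{-p\le j<p}z^j\CC^n .
\]
Its spectrum on $z^j\CC^n$ lies in $j-\mathbb S$, and these sets are pairwise disjoint. So every invariant subspace is the sum of its intersections with the $z^j\CC^n$. It follows that $\cL=\prod_jz^{-j}V^j$ with $\Phi_0$-invariant subspaces $V^j$. They form a filtration because $z\cL\subset\cL$.

Thus $\cL=z^{-\Lambda}\CC[[z]]^n$, which is the first condition in \eqref{R}. By (a), $(\Phi_0,m,V^\bullet)$ is a boundary datum. By Theorem \ref{thm:std}(a), $\Phi$ is given by \eqref{Phi}.

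For uniqueness, suppose that $\Phi=\Phi(u;\Phi_0,m,V^\bullet)$. By (b) and Theorem \ref{thm:bij}, the Stokes matrices of $\Phi$ determine $\Phi_0$. Then $m=\delta\Phi-\delta\Phi_0$. By Lemma \ref{lem:transf}, $R$ is given by \eqref{Rratio}. Finally $V^j=\{v\in\CC^n:z^{-j}v\in\cL\}$.
\end{proof}

\subsection{Painlev\'e VI beyond Jimbo's boundary condition}

\begin{proof}[Proof of Corollary \ref{cor:PVI}]
Let $\Phi=QP$ be as in Section \ref{sec:duality}, with boundary datum $(\Phi_0,m,V^\bullet)$. The matrix $\widetilde G=(RHz^{-\Lambda})|_{z=0}$ lies in $\GL_n(K)$. Setting $z=0$ in
\[
\partial_k(RHz^{-\Lambda})=(zE_k+B_k(\Phi))RHz^{-\Lambda}
\]
gives $\partial_k\widetilde G=B_k(\Phi)\widetilde G$. By \eqref{PQ}, the matrices $\widetilde G^{-1}Q$ and $P\widetilde G$ are constant. So the entries of all $A_i$ lie in $K$. In the case of Painlev\'e VI, so does $y$.

By \eqref{factor}, $M^{[2]}$ is conjugate to $e^{2\pi\ii\Phi_0^{[2]}}$. The eigenvalues of $\Phi_0^{[2]}$ are $\frac12(-\theta_1-\theta_2-m_1-m_2\pm\rho)$. Comparison with \eqref{sigma} gives $\pm\sigma\equiv\rho-m_1-m_2\pmod 2$.
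\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
Write $\vartheta=\theta_\infty-1$. Let $a,b_\pm,c_\pm$ be the blocks \eqref{PhiVI} of the present $\Phi_0$. Then $ab_\pm=\mu_\pm b_\pm$ and $c_\pm a=\mu_\pm c_\pm$, where $\mu_\pm=\frac12(-\theta_1-1-\theta_2\pm\rho)$, and
\[
c_\pm b_\pm=\mp\mu_\pm\frac{(\theta_3\pm\rho)^2-\vartheta^2}{4\rho}.
\]
The characteristic polynomial of $\Phi_0$ is determined by its trace and by its values at $\mu_\pm$. This shows that the eigenvalues of $\Phi_0$ are $0,\lambda_1-1,\lambda_2$.

The assumptions on $J'$ give $a_{12}\ne0$, $\mu_+\ne0$ and $b_-\ne0$. Put $\tilde c_\pm=c_\pm/\mu_\pm$, where the factor $\mu_-$ is cancelled against the same factor in the formula for $c_-$. Then $p_0=(-\tilde c_+-\tilde c_-,\,1)$ satisfies $p_0\Phi_0=0$.

\emph{Step 1: the transformation.} Let $\Psi=(\psi_{ij})=\Phi(u;\Phi_0)$. For $j=2,3$ put $f_j=(F_1)_{1j}=\psi_{1j}/(u_j-u_1)$. Let $v=Gv_0$, where $v_0$ spans the image of $\Lambda$.

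We have $v_1\not\equiv0$. Otherwise $0=\partial_2v_1=f_2v_2$. By \eqref{blocklimit} and $a_{12}\ne0$ we have $f_2\not\equiv0$, so $v$ would be a multiple of $e_3$. Then $\psi_{13}=\psi_{23}=0$, and \eqref{limits} would give $b_++b_-=0$, which is false.

Define $R=zE_1+R_0$ by
\[
R_0w=\sum_{j=2,3}\Big(w_j-\frac{v_j}{v_1}w_1\Big)(e_j-f_je_1).
\]
Then $R_0v=0$, $\det R=z$ and $R\hat Fz^{-E_1}=1+O(z^{-1})$. Moreover
\[
R^{-1}K[[z]]^3=K[[z]]^3+Kz^{-1}v=Gz^{-\Lambda}K[[z]]^3 .
\]
So $R$ solves \eqref{R}. This lattice is stable under all $\nabla_k$, because
\[
\nabla_0(z^{-1}v)=-\lambda_1z^{-1}v-Uv,\qquad \nabla_k(z^{-1}v)=-E_kv\quad(k\ge1).
\]
By Lemma \ref{lem:transf}, \eqref{Phi} defines a solution $\Phi$. Its diagonal is $-\diag(\theta_1,\theta_2,\theta_3)$.

\emph{Step 2: an exact formula for $y$.} Setting $z=0$ in the gauge relation gives $\Phi R_0=R_0\Psi$. So $\Phi$ has the eigenvalues $0$ and $\lambda_2$ on the image of $R_0$. By the trace, its third eigenvalue is $\lambda_1$. The row $(1,f_2,f_3)$ annihilates the image of $R_0$, so it is a left $\lambda_1$-eigenvector of $\Phi$. If $w$ is a right $\lambda_2$-eigenvector of $\Psi$, then $R_0w$ is one of $\Phi$.

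The cross product $p=v\times w$ is a left null vector of $\Psi$. Up to a common factor, the quantities in \eqref{y} are
\[
\alpha_2=f_2(v_1w_2-v_2w_1)=f_2p_3,\qquad \alpha_3=f_3(v_1w_3-v_3w_1)=-f_3p_2 .
\]
At $u=(0,x,1)$ we have $f_2=\psi_{12}/x$ and $f_3=\psi_{13}$. So \eqref{y} becomes
\begin{equation}\label{yq}
\frac1y=\frac{1+q}{1+xq},\qquad q=-\frac{\psi_{13}\,p_2}{\psi_{12}\,p_3}.
\end{equation}

\emph{Step 3: the asymptotics.} Put $s=x_3=x/(1-x)$. The function $q$ does not change under diagonal conjugation of $\Psi$. By \eqref{G} we may therefore compute it from
\[
\Psi=\Ad\big((s^a\oplus1)T_3\big)\Phi_0,\qquad p=p_0T_3^{-1}(s^{-a}\oplus1).
\]
If $T_3$ is replaced by $1$, then $q$ becomes
\[
q_0=\big((b_-)_1+(b_+)_1s^\rho\big)\cdot\frac{(\tilde c_+)_2s^{-\rho}+(\tilde c_-)_2}{a_{12}} .
\]
From \eqref{PhiVI} and the definition of $J'$,
\begin{align*}
(b_-)_1&=\frac{\rho-\vartheta-\theta_3}{2},&
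(b_+)_1&=-\frac{J\big((\rho-\vartheta)^2-\theta_3^2\big)(\rho+\vartheta+\theta_3)}{8\rho^2},\\
\frac{(\tilde c_+)_2}{a_{12}}&=\frac{2}{J(\rho-\vartheta-\theta_3)},&
\frac{(\tilde c_-)_2}{a_{12}}&=-\frac{\rho+\vartheta-\theta_3}{2\rho^2}.
\end{align*}
Hence
\[
q_0=\frac1{Js^\rho}\prod_\pm\Big(1-\frac{(\rho\pm\theta_3)^2-\vartheta^2}{4\rho^2}\,Js^\rho\Big).
\]

If ${\rm Re}\,\rho=0$, then $s^{\pm\ad a}$ is bounded, so $\xi_3=O(x)$ and $T_3=1+O(x)$. Thus $q=q_0+O(x)$ with $q_0$ bounded, and \eqref{yq} gives \eqref{wall}.

If $0<{\rm Re}\,\rho<1$, then $T_3\to1$, and $\psi_{12}\to a_{12}$ by \eqref{blocklimit}. Thus $q\sim J^{-1}x^{-\rho}$, and \eqref{yq} gives $y\sim Jx^{1-\sigma}$.

In both cases $y$ is not identically $0,1,x$ or $\infty$. So it solves \eqref{PVI}, by Section \ref{sec:duality}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D.~V.~Anosov and A.~A.~Bolibruch, \emph{The Riemann--Hilbert problem}, Vieweg, 1994.

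\bibitem{Balser} W.~Balser, \emph{Formal power series and linear systems of meromorphic ordinary differential equations}, Springer, 2000.

\bibitem{BHH} I.~Biswas, V.~Heu and J.~Hurtubise, Isomonodromic deformations of irregular connections and stability of bundles, arXiv:1608.00780.

\bibitem{FIKN} A.~S.~Fokas, A.~R.~Its, A.~A.~Kapaev and V.~Yu.~Novokshenov, \emph{Painlev\'e transcendents: the Riemann--Hilbert approach}, Amer. Math. Soc., 2006.

\bibitem{GL} P.~Gavrylenko and O.~Lisovyy, Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions, \emph{Comm. Math. Phys.} 363 (2018).

\bibitem{Guzzetti} D.~Guzzetti, Solving the sixth Painlev\'e equation: towards the classification of all the critical behaviors and the connection formulae, arXiv:1010.1895.

\bibitem{GuzzettiReview} D.~Guzzetti, A review on the sixth Painlev\'e equation, arXiv:1210.0311.

\bibitem{Harnad} J.~Harnad, Dual isomonodromic deformations and moment maps to loop algebras, \emph{Comm. Math. Phys.} 166 (1994).

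\bibitem{Heu} V.~Heu, Stability of rank 2 vector bundles along isomonodromic deformations, \emph{Math. Ann.} 344 (2009).

\bibitem{Jimbo} M.~Jimbo, Monodromy problem and the boundary condition for some Painlev\'e equations, \emph{Publ. RIMS} 18 (1982).

\bibitem{JM} M.~Jimbo and T.~Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II, \emph{Physica D} 2 (1981).

\bibitem{JMMS} M.~Jimbo, T.~Miwa, Y.~M\^ori and M.~Sato, Density matrix of an impenetrable Bose gas and the fifth Painlev\'e transcendent, \emph{Physica D} 1 (1980).

\bibitem{JMU} M.~Jimbo, T.~Miwa and K.~Ueno, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I, \emph{Physica D} 2 (1981).

\bibitem{Levelt} A.~H.~M.~Levelt, Hypergeometric functions, \emph{Indag. Math.} 23 (1961).

\bibitem{LTX} J.~Lin, Q.~Tang and X.~Xu, Monodromy and isomonodromy for linear $q$-difference systems with coefficient matrix $Ax+B$, arXiv:2608.29520.

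\bibitem{Malgrange} B.~Malgrange, Sur les d\'eformations isomonodromiques I, II, in \emph{Math\'ematique et physique}, Progr. Math. 37, Birkh\"auser, 1983.

\bibitem{Miwa} T.~Miwa, Painlev\'e property of monodromy preserving deformation equations and the analyticity of $\tau$ functions, \emph{Publ. RIMS} 17 (1981).

\bibitem{Sibuya} Y.~Sibuya, \emph{Linear differential equations in the complex domain: problems of analytic continuation}, Amer. Math. Soc., 1990.

\bibitem{TX} Q.~Tang and X.~Xu, The boundary condition for some isomonodromy equations, arXiv:2402.07269.

\bibitem{Vyugin} I.~V.~Vyugin, Expansions for solutions of the Schlesinger equation at a singular point, arXiv:1212.2176.

\bibitem{WXX} Z.~Wang, Y.~Xie and X.~Xu, A new interpretation of Jimbo's formula for Painlev\'e VI, arXiv:2401.16043.

\bibitem{WX} Z.~Wang and X.~Xu, Asymptotic and monodromy problems for higher-order Painlev\'e III equations, arXiv:2512.19381.

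\bibitem{Xu} X.~Xu, Regularized limits of Stokes matrices, isomonodromy deformation and crystal basis, arXiv:1912.07196.

\end{thebibliography}
\end{document}
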